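\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sA}{\mathsf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[GUE statistics from one skew-shift orbit]{Local eigenvalue statistics of matrices defined by a single skew-shift orbit}
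\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large matrices with entries $\exp(2\pi\ii a_it_j)$, where $t_j=\binom j2\om+jy+x$ is one orbit of the skew-shift and the $a_i$ are explicit integers with polylogarithmically many digits. We prove that, for $(\om,y)$ outside a set of vanishing measure, the bulk singular values have the local statistics of the GUE, namely the sine process and the Gaudin gap law. We also prove the local Marchenko--Pastur law on all scales above the eigenvalue spacing. The matrices depend on two real numbers, of which only $(\log N)^{4+\eps}$ binary digits matter. On tori of higher dimension, the results hold for every frequency.
\end{abstract}
\maketitle

\section{Introduction and main results}

Random matrix theory predicts both the density of the eigenvalues of a large Hermitian matrix and the law of their spacings. The second prediction is a theorem for many ensembles with a large supply of independent random variables \cite{EY}. It is also observed in systems with almost no randomness, where little can be proved.

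Adhikari, Lemm and Yau \cite{ALY} proposed the skew-shift as a test case. It has zero entropy, and an orbit is specified by a frequency and a starting point. They filled each row of a matrix with a different orbit, took $N$ independent starting points, and obtained the global semicircle and Marchenko--Pastur laws. They asked for a local law, and they reported numerical evidence that certain skew-shift matrices without any randomness have GUE spacings. This suggests the following question.

\medskip
\emph{Can a single orbit of the skew-shift produce GUE statistics on the scale of individual eigenvalues?}
\medskip

We show that it can. The matrices are given by the formula
\[
X_{i,j}=\frac1{\sqrt N}\,e\Big[a_i\Big(\binom j2\om+jy+x\Big)\Big],\qquad a_i=\Big\lfloor\Big(\frac{2N}i\Big)^{D+1}\Big\rfloor,\qquad e[t]:=\exp(2\pi\ii t),
\]
where $D$ is any sequence growing faster than $(\log N)^3$. For most pairs $(\om,y)$, the histogram of bulk gaps of this one matrix is close to the Gaudin law. No average over an ensemble is taken.

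The closest earlier results are the following.
\begin{itemize}
\item Adhikari and Lemm \cite{AL1} proved a local law on scales $N^{-\theta}$, with some $\theta<1/18$, for rows given by independent random polynomial phases of degree at least $18$. Chen and Li \cite{CL} address the rate in the global law of \cite{ALY}. Optimal local laws for independent rows whose quadratic forms concentrate in all moments are proved in \cite{FMPW,MM}. These models use order $N$ random variables or more.
\item Universal spacings are known for matrices filled along an orbit of the doubling map \cite{AL2}, which has positive entropy. They are also known for random regular graphs of fixed degree \cite{HHW,OAI}, which carry order $N\log N$ random bits.
\item Global laws are known for lacunary matrices \cite{Lo}, for generalized Vandermonde matrices with independent nodes \cite{TW}, and for certain circulant sign matrices specified by $O(\log N)$ bits \cite{SXT}.
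\end{itemize}

\subsection{The model}
Let $\T=\R/\mathbb Z$. The skew-shift $T(x,y)=(x+y,y+\om)$ on $\T^2$ satisfies
\[
t_j:=(T^j(x,y))_1=\binom j2\om+jy+x.
\]
Fix $\rho>0$ and put $M=\lfloor\rho N\rfloor$.

\begin{defn}[Separated multipliers]
Positive integers $a_1,\dots,a_M$ are \emph{$D$-separated} if $a_i/a_{i+1}\ge(1+1/i)^D$ for $1\le i<M$.
\end{defn}

The integers $a_i=\lfloor(2M/i)^{D+1}\rfloor$ are $D$-separated once $2^D\ge M+1$.

\begin{defn}[Matrix model]
Let the $a_i$ be $D$-separated, and let $c_{ij}$ be arbitrary deterministic numbers of modulus one, for instance $c_{ij}=1$. Both may depend on $N$. We set
\[
X_{i,j}=N^{-1/2}c_{ij}\,e[a_it_j]\quad(i\le M,\ j\le N),\qquad H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
Let $v_i\in\mathbb C^N$ be the $i$th row of $\sqrt NX$, written as a column, and let $\lam_1\le\dots\le\lam_N$ be the eigenvalues of $A=\sum_{i\le M}v_iv_i^*$.
\end{defn}

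The nonzero eigenvalues of $H$ are the nonzero numbers $\pm\sqrt{\lam_\al/N}$. The matrix $A$ does not depend on $x$. Probabilities refer to Lebesgue measure for $\theta=(\om,y)\in\T^2$.

The Marchenko--Pastur density and its Stieltjes transform are given by
\[
\varrho(E)=\frac{\sqrt{(E_+-E)(E-E_-)}}{2\pi E},\qquad E_\pm=(1\pm\sqrt\rho)^2,\qquad \zeta=-\frac1{m(\zeta)}+\frac\rho{1+m(\zeta)},
\]
with $\Im m>0$ on the upper half-plane. For $\rho=1$ this corresponds to the semicircle law for $H$. The bulk eigenvalues of $A$ have spacing of order one.

\subsection{Main results}
Throughout, we assume that
\begin{equation}\label{eq:D}
\delta_N:=\big((\log N)^3/D\big)^{1/2}\to0.
\end{equation}
Our first result is a local law down to the spacing.

\begin{thm}[Local law]\label{thm:local}
Let $z=NE+\ii\eta$, with $E$ in a compact subset of $(E_-,E_+)$ and $1\le\eta\le N$. There is an event $\Omega_z$ such that, for every deterministic matrix $B$ with $\|B\|\le1$,
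\[
\Prob(\Omega_z^c)+\E\Big[1_{\Omega_z}\Big|\Tr B(A-z)^{-1}-m(z/N)\frac{\Tr B}N\Big|\Big]\le C(\eta^{-1/2}+\delta_N).
\]
\end{thm}

Our main result identifies the local statistics. We write $\mathrm{Sine}$ for the determinantal point process with kernel $\frac{\sin\pi(x-x')}{\pi(x-x')}$.

\begin{thm}[GUE statistics from one orbit]\label{thm:sine}
Let $E\in(E_-,E_+)$, let $\ell_N\to\infty$ with $\ell_N=o(N)$, and put
\[
\Xi_u=\sum_\al\delta_{\varrho(E)(\lam_\al-NE-u)}.
\]
For every bounded, vaguely continuous function $\Phi$ on locally finite configurations,
\[
\frac1{\ell_N}\int_0^{\ell_N}\Phi(\Xi_u)\,du\longrightarrow\E\,\Phi(\mathrm{Sine})\qquad\text{in measure on }\T^2.
\]
\end{thm}

The window may contain any diverging number of eigenvalues up to $o(N)$. Macroscopic intervals follow by integration.

\begin{cor}[Gap distribution]\label{cor:gaps}
Let $I\subset(E_-,E_+)$ be a compact interval of positive length. The empirical distribution of the gaps $\varrho(\lam_\al/N)(\lam_{\al+1}-\lam_\al)$ with $\lam_\al/N\in I$ converges weakly, in measure on $\T^2$, to the Gaudin law, that is, the gap law of $\mathrm{Sine}$.
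\end{cor}

The proof has two parts. In the first (Sections \ref{sec:resample} and \ref{sec:local}), we reveal the digits of $\theta$ in order. The rows then appear in blocks, each much smaller than the number $n$ of rows still to come. The spectrum only has to be followed on scale $n$, and on that scale a block is a small perturbation. Approximate pairwise independence within a block is enough to control it. Since the blocks shrink geometrically, there are few of them.

In the second part (Sections \ref{sec:iso}--\ref{sec:limit}), we use that the last rows to appear are independent. Their overlaps with the eigenvectors are weighted quadratic Weyl sums, which need not be Gaussian for general weights. We prove that they are Gaussian for these weights, by rotating one eigenvector into many distant ones. This leads to the loop equations, which determine the sine process by a theorem of Bourgade and Huang \cite{BH}.

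Several ideas come from earlier work. Using separated frequencies as a source of independence is classical \cite{SZ}. Section \ref{sec:local} is a discrete form of the method of characteristics \cite{HL,SW}. Section \ref{sec:iso} bounds individual overlaps by a positive mesoscopic quantity, as in \cite{CES}. Section \ref{sec:gauss} uses Stein's method with infinitesimal symmetries, as in \cite{Me}. The route from Gaussian overlaps to loop equations is that of He, Huang and Wang \cite{HHW}, who obtain the Gaussian input for regular graphs by entropy arguments.

\subsection{Some consequences}
First, the frequency can be fixed in higher dimension. For the skew-shift on $\T^d$, the first coordinate of an orbit is $\sum_{q<d}\binom jqx_{q+1}+\binom jd\om$. If $d\ge3$, we use $(x_3,x_2)$ as $\theta$ and absorb the other terms into $c_{ij}$. All three results then hold for \emph{every} frequency $\om$, in measure with respect to the starting point.

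Second, only a few digits of $\theta$ are used. By \eqref{eq:lip} below, rounding $\theta$ to a grid of mesh $1/(a_1N^{10})$ changes $A$ by $O(N^{-6})$ in norm. The results therefore hold for $\theta$ uniform on that grid. For $D=(\log N)^{3+\eps}$ and the explicit multipliers above, this takes $O((\log N)^{4+\eps})$ random bits.

\medskip
\textbf{Notation.} Constants $c,C>0$ do not depend on $N$, which is taken large. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\tau=N^{-1}\Tr$. A resolvent $G$ satisfies
\begin{equation}\label{eq:ward}
|G(\zeta)y|^2=\frac{\Im y^*G(\zeta)y}{\Im\zeta},\qquad |G(z)y|\le C_{z,\zeta}|G(\zeta)y|,\qquad G(z)-G(\zeta)=(z-\zeta)G(z)G(\zeta).
\end{equation}
A Hermitian perturbation of rank $r$ changes $\Tr BG(\zeta)$ by at most $2r\|B\|/|\Im\zeta|$. We call this the \emph{rank bound}.

\section{Resampling the orbit}\label{sec:resample}

In this section we collect the facts about the skew-shift that we need. Put $\gamma(j)=(\binom j2,j)$ and $f_i(\varphi)=(c_{ij}e[\varphi\cdot\gamma(j)])_{j\le N}$ for $\varphi\in\T^2$. We may take $v_i=f_i(a_i\theta)$. Clearly
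\begin{equation}\label{eq:lip}
\|f_i(\varphi)f_i(\varphi)^*-f_i(\varphi')f_i(\varphi')^*\|\le CN^3|\varphi-\varphi'|.
\end{equation}
The sum $\gamma(j)+\gamma(l)$ determines $\{j,l\}$. Hence, if $\varphi$ is uniform and $B$ is deterministic, the vector $w=f_i(\varphi)$ satisfies
\begin{equation}\label{eq:fresh}
\E ww^*=1,\qquad\E|w^*Bw-\Tr B|^2\le\|B\|_2^2,\qquad\E|w^TBw|^2\le2\|B\|_2^2.
\end{equation}
In particular, $\E|u^*w|^4\le2|u|^4$. For two independent such vectors, $\E|w^*Bw'|^2=\|B\|_2^2$ and $\E|w^*Bw'|^4\le4\|B\|_2^4$.

The next lemma gives a similar bound for two rows when only the fine digits of $\theta$ are random.

\begin{lm}[Pairs of rows]\label{lm:pair}
Let $\theta=\theta_0+\sigma\vartheta$, with $\theta_0$ fixed and $\vartheta$ uniform on $[0,1]^2$. If $\sigma\min(a_i,a_k)\ge N^5$, then for every deterministic $B$,
\begin{equation}\label{eq:pair}
\E|v_i^*Bv_k-\delta_{ik}\Tr B|^2\le3\|B\|_2^2.
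\end{equation}
\end{lm}

\begin{proof}
Absorb the $c_{ij}$ into $B$. Taking adjoints if necessary, assume $r=a_k/a_i\ge1$. Then
\[
v_i^*Bv_k=\sum_{j,l}B_{jl}\,e[a_i\theta\cdot\xi_{jl}],\qquad\xi_{jl}=r\gamma(l)-\gamma(j).
\]
If $i=k$, the terms with $j=l$ sum to $\Tr B$, and we omit them. Call $(j,l)$ and $(j',l')$ resonant if $|\xi_{jl}-\xi_{j'l'}|_\infty\le N^{-2}$. The exponentials of two non-resonant pairs have correlation at most $N^{-3}$. By Schur's test, it suffices to show that each pair is resonant with at most one other.

Consider distinct resonant pairs, and put $p=j-j'$, $q=l-l'$. Then
\[
|rq-p|\le N^{-2},\qquad|rq(l+l'-1)-p(j+j'-1)|\le2N^{-2}.
\]
The first inequality forces $p\ne0$. Together they give $|p|\,|l+l'-j-j'|<1$. Thus $l+l'=j+j'$, which means $p-q=2(j-l)$. Therefore
\[
|(r-1)q-2(j-l)|\le N^{-2}.
\]
If $r=1$, this gives $j=l$, which was excluded. Otherwise $r-1\ge1/M$, so the inequality determines $q$, and hence $p$.
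\end{proof}

The rows with the largest multipliers can be made exactly independent.

\begin{lm}[Coupling]\label{lm:couple}
Let $L_N=\lfloor\log N\rfloor$. We can couple $\theta$ with independent uniform points $\theta_0,\varphi_1,\dots,\varphi_{L_N}\in\T^2$ so that the following holds. Replacing $v_k$ by $f_k(\varphi_k)$ for $k\le L_N$, and by $f_k(a_k\theta_0)$ for $k>L_N$, changes $A$ by at most $N^{-10}$ in norm.
\end{lm}

\begin{proof}
Let $\theta_0\in\T^2$ and $\vartheta_i\in[0,1]^2$ be independent and uniform. Set
\[
\theta=\theta_0+\sum_{i\le L_N}\frac{\vartheta_i}{a_i},\qquad\varphi_k=a_k\theta_0+\sum_{k\le i\le L_N}\frac{a_k}{a_i}\vartheta_i\pmod1.
\]
Then $\theta$ is uniform, and $\varphi_k$ is uniform given $\theta_0$ and $(\vartheta_i)_{i>k}$. This gives the independence. The terms dropped from $a_k\theta$ are those with $i<k$ and $i\le L_N$. For these, $a_k/a_i\le(1+1/L_N)^{-D}\le e^{-(\log N)^2}$. Now use \eqref{eq:lip}.
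\end{proof}

\section{The local law}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. We add the rows in the order $i=M,\dots,1$, and we first compute the effect of one block.

\begin{lm}[Adding a block]\label{lm:block}
Let $A_0$ be a deterministic Hermitian matrix, $G=(A_0-\zeta)^{-1}$, $s=\Tr G$ and $\eta=\Im\zeta$. Assume $c\le\Im s\le C$. Let $V$ be a random $N\times K$ matrix whose columns satisfy \eqref{eq:pair}, and put $G^+=(A_0+VV^*-\zeta)^{-1}$. For $\|B\|\le2$,
\[
\E\Big|\Tr B\Big(G^+-G+\frac K{1+s}G^2\Big)\Big|\le C\big(K\eta^{-3/2}+K^2\eta^{-2}\big).
\]
\end{lm}

\begin{proof}
Put $b=\Tr BG^2$, $Q=V^*GV-s$ and $Q'=V^*GBGV-b$. We have $|b|\le2\|G\|_2^2\le C/\eta$ and $\|GBG\|_2^2\le C/\eta^3$. By \eqref{eq:pair}, the entries of $Q$ and $Q'$ have second moments at most $C/\eta$ and $C/\eta^3$, respectively.

Let $\Pi$ be the spectral projection of $(Q^*Q)^{1/2}$ onto $[0,|1+s|/2]$. Its corank is $r\le C\|Q\|_2^2$. Replacing $V$ by $V\Pi$ changes $\Tr BG^+$ by at most $4r/\eta$. After this replacement, the Woodbury formula gives
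\[
\Tr B(G^+-G)=-\Tr\big[(1+s+\Pi Q\Pi)^{-1}(b+\Pi Q'\Pi)\big],
\]
with the trace taken on the range of $\Pi$. The inverse is bounded. Expand it in $\Pi Q\Pi$, and use $|\Tr(1-\Pi)Y|\le\sqrt r\,\|Y\|_2$ for $Y=Q,Q'$. We find that the quantity in the lemma is at most
\[
C\big(\eta^{-1}|\Tr Q|+\eta^{-1}\|Q\|_2^2+|\Tr Q'|+\|Q\|_2\|Q'\|_2\big).
\]
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Replacing $\rho$ by $M/N$ changes $m=m(z/N)$ by $O(1/N)$, so we assume $\rho=M/N$. The number $m$ lies in a fixed compact subset of the upper half-plane. Put
\[
A_n=\sum_{i>n}v_iv_i^*,\qquad G_n(\zeta)=(A_n-\zeta)^{-1},\qquad s_n=\Tr G_n,
\]
\[
\Psi_n(s)=-\frac1s+\frac{M-n}{N(1+s)},\qquad z_n=N\Psi_n(m)=z-\frac n{1+m}.
\]
Then $\eta_n:=\Im z_n=\eta+c_1n$, where $c_1=\Im m/|1+m|^2$. Since $1+1/m$ is not real, $\Psi_n'(m)$ is bounded away from zero. So there is a constant $0<\delta_0\le\Im m/4$ such that
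\begin{equation}\label{eq:stab}
|s-m|\le C|\Psi_n(s)-\Psi_n(m)|\qquad\text{if }|s-m|\le\delta_0.
\end{equation}

\textit{Step 1: The errors.} Let $\eps=(40\log N/D)^{1/2}$. Starting at $n=M$, we step from $n$ to $n'=n-K$ with $K=\lceil\eps n\rceil$, until we reach $0$. For $\|B\|\le2$, define
\[
\cE_n(B)=\frac{K^2}{\eta_n^2}+1_{\{|s_n(z_n)-m|\le\delta_0\}}\sup_{|\zeta-z_n|\le\eta_n/4}\Big|\Tr B\Big(G_{n'}-G_n+\frac K{1+s_n}G_n^2\Big)(\zeta)\Big|.
\]
On the event in the indicator, Harnack's inequality gives $c\le\Im s_n\le C$ for $|\zeta-z_n|\le\eta_n/2$. By Cauchy's formula, the supremum is at most $C$ times the average over the boundary of this larger disc.

To bound that average, discard the $K_0=\lfloor\eps^2n\rfloor$ rows with $n-K_0<i\le n$. By the rank bound, this costs $CK_0/\eta_n\le C\eps K/\eta_n$. If $n<M$, separation gives
\[
a_{n-K_0}/a_{n+1}\ge(1+\eps^2)^D\ge N^{20}.
\]
Write $\theta=\theta_0+\sigma\vartheta$, with $\theta_0$ uniform and $\sigma=N^5/a_{n-K_0}$. By \eqref{eq:lip}, $\|A_n(\theta)-A_n(\theta_0)\|\le CN^{-11}$. So we may replace $A_n(\theta)$ by $A_n(\theta_0)$, and $\delta_0$ by $2\delta_0$, at a cost $O(N^{-2})$. Given $\theta_0$, the remaining rows of the block satisfy \eqref{eq:pair}. Lemma \ref{lm:block} and $K\le\eps n+1$ now yield
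\[
\E\,\cE_n(B)\le C\big(\eps K\eta_n^{-1}+K\eta_n^{-3/2}+N^{-2}\big).
\]
Let $\mathcal S(B)$ be the sum of $\cE_n(B)$ over all steps. Then
\begin{equation}\label{eq:sum}
\E\,\mathcal S(B)\le C(\eps\log N+\eta^{-1/2})\le C(\delta_N+\eta^{-1/2}).
\end{equation}

\textit{Step 2: Propagation.} We will choose a large constant $C_*$ and then a small constant $\kappa$. Define
\[
r_n=\kappa\eta_ne^{C_*n/N},\qquad\mathcal O_n=\{|\zeta-z_n|\le r_n\},\qquad\Omega_z=\{\mathcal S(1)\le\kappa^4\}.
\]
We work on $\Omega_z$, where $K/\eta_n\le\kappa^2$ at every step. Fix a traceless $B$ with $\|B\|\le2$, and put
\[
h_n=\Tr BG_n,\qquad\mathcal R_n(\zeta)=\Psi_n(s_n(\zeta))-\zeta/N.
\]
We claim that on $\mathcal O_n$,
\begin{equation}\label{eq:ind}
|s_n-m|\le\delta_0,\qquad|\mathcal R_n|\le C\sum_{k>n}\cE_k(1),\qquad|h_n|\le C\sum_{k>n}\cE_k(B),
\end{equation}
where the sums run over the earlier steps. For $n=M$ this holds, since $s_M=-N/\zeta$ and $\mathcal R_M=h_M=0$.

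Assume \eqref{eq:ind} for $n$, and let $\zeta\in\mathcal O_{n'}$. The point $\zeta-K/(1+m)$ is within $r_{n'}$ of $z_n$. At that point, \eqref{eq:stab} gives $|s_n-m|\le C(r_{n'}/N+\kappa^4)$. Since $|s_n'|\le C/\eta_n$ nearby, it follows that $|s_n(\zeta)-m|\le C(r_{n'}/N+\kappa^2)$. Hence $\zeta^\flat=\zeta-K/(1+s_n(\zeta))$ satisfies
\[
|\zeta^\flat-z_n|\le r_{n'}+CK(r_{n'}/N+\kappa^2).
\]
On the other hand, $r_n-r_{n'}\ge\kappa c_1K+C_*Kr_{n'}/N$. For $C_*$ large and $\kappa$ small, we conclude that $\zeta^\flat\in\mathcal O_n$.

The second derivatives of $s_n$ and $h_n$ are $O(\eta_n^{-2})$. By Taylor's formula and the definition of $\cE_n$,
\[
|s_{n'}(\zeta)-s_n(\zeta^\flat)|\le C\cE_n(1),\qquad|h_{n'}(\zeta)-h_n(\zeta^\flat)|\le C\cE_n(B).
\]
Since $\Psi_{n'}(s)=\Psi_n(s)+K/(N(1+s))$, it follows that
\[
|\mathcal R_{n'}(\zeta)-\mathcal R_n(\zeta^\flat)|\le C\cE_n(1)+CK^2/(N\eta_n)\le C\cE_n(1).
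\]
Finally, $|s_{n'}(\zeta)-m|\le C(r_n/N+\kappa^4)\le\delta_0$ for small $\kappa$. This proves \eqref{eq:ind} for $n'$.

At $n=0$ and $\zeta=z$, \eqref{eq:stab} and \eqref{eq:ind} give $|s_0(z)-m|\le C\mathcal S(1)$ and $|h_0(z)|\le C\mathcal S(B)$. The theorem follows from \eqref{eq:sum} and Markov's inequality, after splitting a general $B$ into a scalar and a traceless part.
\end{proof}

\section{Isotropy of the rows in the eigenbasis}\label{sec:iso}

We turn to Theorem \ref{thm:sine}. In this section we show that the independent rows have isotropic second moments in the eigenbasis of the matrix that contains them.

\subsection{Setup}
We make the replacement of Lemma \ref{lm:couple}, and we relabel the first $L_N$ rows by an independent uniform permutation. These rows are now exchangeable. Given the permutation, they are independent of each other and of the other rows, and they satisfy \eqref{eq:fresh}. All conditional estimates below include this conditioning.

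We also replace $A$ by $A-NE-U$, where $U$ is independent and uniform on $[0,\ell_N]$. A further bounded shift of $A$ changes the joint law of $A$ and the rows by $o(1)$ in total variation. We call this \emph{stationarity}. We pass to subsequences of $N$ freely, which is harmless because the limit will be identified.

Let $\sA$ be either $A$ or $A-v_1v_1^*$, with resolvent $G$ and $s=\Tr G$. Superscripts, as in $G^{(b)}$, indicate removed rows. For fixed $L$, let $\av{\cdot}$ be the average over $b=2,\dots,L+1$. Put
\[
m=m(E+\ii0),\qquad\varkappa=|1+m|^{-2},\qquad J=\sqrt{\tfrac{12}{N^2-1}}\,\operatorname{diag}\big(j-\tfrac{N+1}2\big).
\]
Then $\tau(J)=0$, $\tau(J^2)=1$ and $\|J\|\le\sqrt3$.

We write $Z=o_S(1)$ if $\lim_{S\to\infty}\limsup_N\E\min(1,|Z|)=0$, and similarly for other parameters. For bounded deterministic $B$,
\begin{equation}\label{eq:LL}
\Tr BG(\ii S)=m\tau(B)+o_S(1),\qquad S\Tr G(\ii S)^2=o_S(1).
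\end{equation}
The first statement is Theorem \ref{thm:local} together with the rank bound. The second follows from Cauchy's formula on $|\zeta-\ii S|=S/2$, where $|s(\zeta)|\le C|s(\ii S)|$ by \eqref{eq:ward}. Both remain true when one or two rows are removed.

To measure the size of row $b$, define
\[
Q^b_{kl}(\zeta)=v_b^*J^kG(\zeta)J^lv_b,\qquad\cM_b(\zeta)=|s(\zeta)|+\sup_{k,l\ge0}2^{-k-l}|Q^b_{kl}(\zeta)|.
\]

\begin{lm}\label{lm:row}
At $\zeta=\ii S$, up to errors $o_S(1)$,
\[
Q^b_{00}=\frac m{1+m},\qquad Q^b_{11}=m,\qquad Q^b_{01}=Q^b_{10}=0,\qquad\cM_b\le C.
\]
Moreover, $\cM_b(\ii)$ is tight.
\end{lm}

\begin{proof}
Put $q_{kl}=v_b^*J^kG^{(b)}J^lv_b$. By Theorem \ref{thm:local} and \eqref{eq:fresh}, there is an event $\Omega$ with $1_{\Omega^c}=o_S(1)$ such that
\[
\E\big[1_\Omega|q_{kl}-m\tau(J^{k+l})|\big]\le3^{(k+l)/2}o_S(1)
\]
uniformly in $k,l$. These bounds are summable against $2^{-k-l}$. Now use $Q^b_{kl}=q_{kl}-q_{k0}q_{0l}/(1+q_{00})$. Tightness follows because $\cM_b(\ii)\le C_S\cM_b(\ii S)$ by \eqref{eq:ward}.
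\end{proof}

In the rest of this section, $B$ is one of $1$, $J$, $J^2-1$, and $y_b=Bv_b$. We will use that, for $S\ge1$,
\begin{equation}\label{eq:kernel}
\sup_{0\le t\le S}\frac1{1+(\lam-t)^2}+\int_0^S\frac{dt}{1+(\lam-t)^2}\le\frac{CS^2}{S^2+\lam^2}.
\end{equation}

\begin{lm}[Rare rows are negligible]\label{lm:UI}
Along a subsequence, $Y_b=|G(\ii)y_b|^2$ converges in law to an integrable variable. For every $\eps>0$ there is $\delta>0$ such that, for all $L$ and all events with $\limsup_N\Prob(\mathcal B_b)\le\delta$,
\[
\limsup_N\E\min\big(1,\av{1_{\mathcal B_b}Y_b}\big)\le\eps.
\]
The same holds for $Y_b(t)=|G(t+\ii)y_b|^2$ with $t$ bounded and independent of the rest.
\end{lm}

\begin{proof}
By Lemma \ref{lm:row}, $Y_b$ is tight. Let $Y$ be a limit. By stationarity, $Y_b(t)$ has the same limit. By \eqref{eq:kernel},
\[
\frac1S\int_0^SY_b(t)\,dt\le C\Im y_b^*G(\ii S)y_b\le C+o_S(1).
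\]
Hence $\E\min(Y,K)\le C$ for every $K$, so $Y$ is integrable. Finally, $\min(1,\av{1_{\mathcal B_b}Y_b})\le\av{1_{\mathcal B_b}\min(Y_b,L)}$. In the limit, the mean of the right side is at most $K\delta+\E(Y-K)_+$ for every $K$.
\end{proof}

\subsection{The second moment matrix}
Let $\beta=1/(1+m)$ if $B=1$, and $\beta=1$ otherwise. Put
\[
W=\av{y_by_b^*},\qquad\Sigma=|\beta|^2B^2.
\]

\begin{prop}[Isotropy]\label{prop:iso}
We have $\|G(\ii)(W-\Sigma)G(\ii)^*\|_2=o_L(1)$.
\end{prop}

\begin{proof}
We first prove an estimate on a large scale $S$, and then localize it by stationarity. Until Step 4, resolvents are evaluated at $\ii S$. Put $\Gamma=\Im G=SG^*G$. For a resolvent $G'$, define
\[
\Delta_b(G')=\max_{p,q\in\{0,1\}}|v_b^*B^pG'B^qv_b-m\tau(B^{p+q})|.
\]
Fix a small constant $\eps_0$. Let $\Omega$ be the event that $|\Tr B^pG-m\tau(B^p)|\le\eps_0$ for $p=0,1,2$. Let $1_b$ be the indicator of $\Omega\cap\{\Delta_b(G^{(b)})\le\eps_0\}$. Then $1_b=1-o_S(1)$, and $1_b\,y_b^*\Gamma y_b\le C$ by the rank-one formula.

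\textit{Step 1: Expansion.} Put $W'=\av{1_by_by_b^*}$ and $\Lambda=\Tr(\Gamma\Sigma)^2$. Then
\begin{equation}\label{eq:square}
1_\Omega S^2\|G(W'-\Sigma)G^*\|_2^2=\frac1{L^2}\sum_{b,b'}1_b1_{b'}|y_b^*\Gamma y_{b'}|^2-2\av{1_b\,y_b^*\Gamma\Sigma\Gamma y_b}+1_\Omega\Lambda.
\end{equation}
The terms with $b=b'$ contribute $O(1/L)$. On $\Omega$ we have $\Lambda\le C/S$. Removing two rows changes $\Lambda$ by $O(S^{-2})$. For a constant $a\in\mathbb C$, \eqref{eq:LL} gives
\begin{equation}\label{eq:rot}
\Tr(\Im(aG))^2=|a|^2\Tr\Gamma^2+o_S(1)/S,
\end{equation}
and the same holds with rows removed on the left.

\textit{Step 2: The cross term.} The rank-one formula gives
\[
|\Gamma y_b-\Im(\beta G^{(b)})y_b|=o_S(1)S^{-1/2}.
\]
By \eqref{eq:fresh} and \eqref{eq:rot}, $y_b^*\Gamma\Sigma\Gamma y_b=\Lambda+o_S(1)/S$. Both sides are $O(1/S)$ when $1_b=1$. Therefore
\[
\E[1_b\,y_b^*\Gamma\Sigma\Gamma y_b]=\E[1_\Omega\Lambda]+o_S(1)/S.
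\]

\textit{Step 3: The terms $b\ne b'$.} Put $G'=G^{(bb')}$. Define $\Omega'$ like $\Omega$, with $G'$ and $2\eps_0$ in place of $G$ and $\eps_0$. For large $S$ we have $\Omega\subset\Omega'$. Put $\Delta=\max(\Delta_b(G'),\Delta_{b'}(G'))$. Let $\delta$ be the maximum of $|v_b^*B^pG'B^qv_{b'}|$ and $|v_{b'}^*B^pG'B^qv_b|$ over $p,q\in\{0,1\}$.

Condition on $G'$ and assume $\Omega'$. By \eqref{eq:fresh}, $\E\delta^4\le CS^{-2}$. The events $\Delta_b(G')>3\eps_0$ and $\Delta_{b'}(G')>3\eps_0$ are independent, and each has probability $O(1/S)$. So, outside an event of probability $O(S^{-2})$, we have $\delta\le\eps_0$ and at least one of $\Delta_b(G')$, $\Delta_{b'}(G')$ is at most $3\eps_0$. If for instance $\Delta_{b'}(G')\le3\eps_0$, the rank-one formula gives $\Delta_b(G')\le\Delta_b(G^{(b)})+C\delta^2$. Thus $1_b1_{b'}=1$ forces $\Delta\le3\eps_0$.

The exceptional event contributes $O(S^{-2})$, since $1_b1_{b'}|y_b^*\Gamma y_{b'}|\le C$. When $\delta\le\eps_0$ and $\Delta\le3\eps_0$, the rank-two Woodbury formula gives
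\[
y_b^*Gy_{b'}=\beta^2y_b^*G'y_{b'}+O(\delta(\Delta+\delta)),
\]
and likewise with $b,b'$ exchanged. By Cauchy--Schwarz, the error has second moment $o_S(1)/S$ on this event. By \eqref{eq:rot}, the conditional second moment of $y_b^*\Im(\beta^2G')y_{b'}$ is
\[
\Tr\big(B^2\Im(\beta^2G')\big)^2=\Lambda+o_S(1)/S,
\]
and it is $O(1/S)$ on $\Omega'$. Hence
\[
\E[1_b1_{b'}|y_b^*\Gamma y_{b'}|^2]\le\E[1_\Omega\Lambda]+o_S(1)/S.
\]
It follows that the mean of \eqref{eq:square} is at most $o_S(1)/S+O(1/L)$.

\textit{Step 4: Localization.} By \eqref{eq:kernel},
\[
\frac1S\int_0^S\|G(t+\ii)(W'-\Sigma)G(t+\ii)^*\|_2^2\,dt\le CS^3\|G(\ii S)(W'-\Sigma)G(\ii S)^*\|_2^2.
\]
The right side tends to zero in probability as $N$, $L$, $S$ tend to infinity in this order. For $t$ uniform on $[0,S]$, Lemma \ref{lm:UI} allows us to replace $W'$ by $W$, because $\|G(t+\ii)(W-W')G(t+\ii)^*\|_2\le\av{(1-1_b)Y_b(t)}$. By stationarity we may then set $t=0$.
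\end{proof}

Let $f,\tilde f$ be fixed functions that are $O(1/(1+|\lam|))$. The proposition gives $\|f(\sA)(W-\Sigma)\tilde f(\sA)\|_2=o_L(1)$. It also gives a Bessel inequality. For arbitrary random vectors $g_b$ and $l=0,1,2$,
\begin{equation}\label{eq:bessel}
\big\|\av{g_b(J^lv_b)^*}f(\sA)\big\|_2^2\le\av{|g_b|^2}\,\big(C\sup|f|^2+o_L(1)\big),
\end{equation}
where the error term does not depend on the $g_b$. Indeed, the left side is at most $\av{|g_b|^2}$ times the operator norm of $f(\sA)^*\av{J^lv_bv_b^*J^l}f(\sA)$.

\section{Gaussian overlaps}\label{sec:gauss}

In this section $w=v_1$ and $\sA=A-ww^*$. We write $(\lam_\al,u_\al)$ for the eigenpairs of $\sA$, and we abbreviate $\phi(\sA)$ by $\phi$. Our goal is the following statement.

\begin{prop}\label{prop:gauss}
The subsequential limit laws of the pair of measures
\[
\Big(\sum_\al\delta_{\lam_\al},\ \sum_\al|u_\al^*w|^2\delta_{\lam_\al}\Big)
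\]
are unchanged if $w$ is replaced by an independent standard complex Gaussian vector.
\end{prop}

It rests on an approximate integration by parts formula.

\begin{lm}[Stein identity]\label{lm:stein}
Let $I$ be a compact interval and let $\phi,\phi_0,\psi\in C_c^\infty(\R)$ be real. Assume that $\phi,\psi\ge0$, that $\phi,\phi_0$ are supported in $I$, and that $\psi>0$ on $I$. With $F=\exp(-\Tr\psi-w^*\phi w)$,
\[
\E\big[F\,(w^*\phi_0w-\Tr\phi_0+w^*\phi_0\phi w)\big]\to0.
\]
\end{lm}

\begin{proof}[Proof of Proposition \ref{prop:gauss} assuming the lemma]
For $0\le t\le1$, put
\[
F_t=\exp(-\Tr\psi-t\,w^*\phi w)\,\frac{\det(1+t\phi)}{\det(1+\phi)},\qquad\phi_0=\frac\phi{1+t\phi}.
\]
Then $\partial_tF_t=-F_t\,(w^*\phi_0w-\Tr\phi_0+t\,w^*\phi_0\phi w)$. Apply the lemma with $t\phi$ and $\psi+\log\frac{1+\phi}{1+t\phi}$ in place of $\phi$ and $\psi$. It shows that $\partial_t\E F_t\to0$. The convergence is bounded, since $\psi>0$ on $I$. So $\E F_1-\E F_0\to0$. Now $\E F_1$ is the joint Laplace functional for $w$, and $\E F_0$ is the one for a Gaussian vector. By tightness, the condition $\psi>0$ on $I$ can be dropped, and the claim follows.
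\end{proof}

\subsection{The vector field}
Let $\partial_b$ be the derivative at $t=0$ under $v_b\mapsto e^{\ii tJ}v_b$. This flow translates the uniform variable $\varphi_b$ and multiplies $v_b$ by a scalar. Hence $\E\,\partial_bY=0$ for Lipschitz functions $Y$ that depend on $v_b$ through $v_bv_b^*$. Writing $v=v_b$ and $v'=Jv_b$, we have
\[
\partial_b\sA=\ii(v'v^*-vv'^*),\qquad\partial_bQ_{kl}=\ii\,(Q_{k,l+1}-Q_{k+1,l}+Q_{k0}Q_{1l}-Q_{k1}Q_{0l}),
\]
where $Q=Q^b$. Together with \eqref{eq:ward}, this gives $|\partial_b\cM_b|\le C(\cM_b+\cM_b^2)$ for $\Im\zeta\ge1$.

We use two large parameters $K$ and $n$. Choose $R\ge n$, depending on $n$, so large that the errors in Lemma \ref{lm:row} at the heights $R_r=2^rR$, $1\le r\le n$, sum to $o_n(1)$. Define
\[
P(\lam)=\frac1n\sum_{r=1}^nR_r\Re\frac1{\lam-\ii R_r},\qquad\tilde P(\lam)=\frac1n\sum_{r=1}^nR_r\Re\frac m{\lam-\ii R_r}.
\]
Then
\begin{equation}\label{eq:P}
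\sup|P|\le C/n,\qquad\sup|\tilde P|\le C,\qquad\tilde P=-\Im m+O(1/R)\ \text{ on }I.
\end{equation}
The point of this choice is that $P$ is uniformly small, while $\tilde P$, which will appear when we differentiate $P$, is not.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\cM_b^*=\max\{\cM_b(\ii),\cM_b(\ii R_1),\dots,\cM_b(\ii R_n)\},\qquad\chi_b=\chi(\cM_b^*/K).
\]
Then $\chi_b$ and $\partial_b\chi_b$ vanish unless $\cM_b^*\le2K$. Also $|\partial_b\chi_b|\le C_K$, uniformly in $n$. Finally, set
\[
\mathsf C_b=\chi_b\,\phi_0\,vv'^*P,\qquad\xi_b=w^*\mathsf C_bw-\Tr\mathsf C_b,\qquad W_\chi=\av{\chi_bv_bv_b^*}.
\]

\subsection{Proof of Lemma \ref{lm:stein}}
With $Z=\av{\partial_b\mathsf C_b}$, the identity $\E\av{\partial_b(\xi_bF)}=0$ reads
\begin{equation}\label{eq:ibp}
\E\Big[F\Big(w^*Zw-\Tr Z-\av{\xi_b\,\partial_b\Tr\psi}-\av{\xi_b\,w^*(\partial_b\phi)w}\Big)\Big]=0.
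\end{equation}
Call a quantity \emph{negligible} if its mean modulus tends to zero as $N$, $L$, $n$ tend to infinity in this order, at fixed $K$. Because of the cutoffs, the matrices to which we apply \eqref{eq:bessel} in Steps 2 and 3 have Hilbert--Schmidt norm at most $C_{K,n}$. So the $o_L(1)$ terms there are negligible. By \eqref{eq:fresh}, a centered quadratic form in $w$ is negligible if its matrix is independent of $w$ and has negligible Hilbert--Schmidt norm.

\textit{Step 1: Derivatives of test functions.} Let $\cN$ be the number of eigenvalues in $I$. Below, $\al$ and $\al'$ range over these eigenvalues. Let $d_\al(\lam)$ be the divided difference $\frac{\phi(\lam)-\phi(\lam_\al)}{\lam-\lam_\al}$, multiplied by $\frac12$ if $\lam\in I$. First-order perturbation theory gives
\begin{equation}\label{eq:dphi}
\partial_b\phi=\sum_\al(u_\al g_{b\al}^*+g_{b\al}u_\al^*),\qquad g_{b\al}=d_\al(\sA)(\partial_b\sA)u_\al.
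\end{equation}
Moreover,
\begin{equation}\label{eq:d}
\begin{aligned}
d_\al(\lam)&=-\frac{\phi(\lam_\al)}{\lam-\ii}+O\Big(\frac1{1+\lam^2}\Big),\\
P(\lam)d_\al(\lam)&=-\frac{\phi(\lam_\al)}n\sum_{r=1}^n\Im\frac1{\lam-\ii R_r}+O\Big(\frac1{n(1+\lam^2)}\Big).
\end{aligned}
\end{equation}
Thus, when $\cM_b^*\le2K$, each of $\cN$, $|u_\al^*v|$, $|u_\al^*v'|$, $|g_{b\al}|$, $|g_{b\al}^*v|$ and $|\partial_b\Tr\psi|$ is at most $C_K$. The same formulas for $\phi_0$ give $|\partial_b(\chi_b\phi_0v)|\le C_K$.

\textit{Step 2: The first terms of \eqref{eq:ibp}.} We have
\[
Z=\av{\partial_b(\chi_b\phi_0v)\,v'^*}P-\ii\av{\chi_b\phi_0v\,(J^2v)^*}P+\av{\chi_b\phi_0v\,v'^*\partial_bP}.
\]
The first two matrices have negligible Hilbert--Schmidt norm, by \eqref{eq:bessel} and \eqref{eq:P}. For the third, note that $P=\frac1{2n}\sum_{r,\pm}R_rG(\pm\ii R_r)$ and
\[
v'^*\partial_bG(\zeta)=-\ii Q_{11}(\zeta)\,v^*G(\zeta)+\ii Q_{10}(\zeta)\,v'^*G(\zeta).
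\]
By Lemma \ref{lm:row}, $Q_{11}(\ii R_r)$ is close to $m$, $Q_{11}(-\ii R_r)$ is close to $\bar m$, and $Q_{10}(\pm\ii R_r)$ is close to $0$. The deviations are $o_n(1)$, and they are bounded by $C_K$ where $\chi_b\neq0$. We bound their effect by \eqref{eq:bessel} with $f=R_r/(\lam\mp\ii R_r)$, which has supremum one. We conclude that
\[
\|Z+\ii\,\phi_0W_\chi\tilde P\|_2\quad\text{is negligible.}
\]
The term $\av{\xi_b\,\partial_b\Tr\psi}$ is the centered quadratic form of $\av{(\partial_b\Tr\psi)\chi_b\phi_0v\,v'^*}P$. It is negligible by \eqref{eq:bessel} and \eqref{eq:P}.

\textit{Step 3: The last term of \eqref{eq:ibp}.} Since $|\Tr\mathsf C_b|\le C_K/n$, we may replace $\xi_b$ by $w^*\mathsf C_bw$. By \eqref{eq:dphi}, the term then equals
\[
\sum_{\al,\al'}\phi_0(\lam_{\al'})\,(w^*u_{\al'})\Big[(w^*u_\al)\,w^TZ^1_{\al\al'}w+(u_\al^*w)\,w^*Z^2_{\al\al'}w\Big],
\]
where
\[
Z^1_{\al\al'}=\av{\chi_b(u_{\al'}^*v)\,\bar g_{b\al}v'^*}P,\qquad Z^2_{\al\al'}=\av{\chi_b(u_{\al'}^*v)\,g_{b\al}v'^*}P.
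\]
There are at most $C_K$ nonzero summands. By \eqref{eq:bessel}, both matrices have negligible Hilbert--Schmidt norm, uniformly in $\al,\al'$. By \eqref{eq:fresh} and Cauchy--Schwarz, we may drop the terms with $Z^1$ and replace $w^*Z^2_{\al\al'}w$ by
\[
\Tr Z^2_{\al\al'}=\ii\big\langle\chi_b(u_{\al'}^*v)\big[(v^*u_\al)\,v'^*Pd_\al v'-(v'^*u_\al)\,v'^*Pd_\al v\big]\big\rangle.
\]
By \eqref{eq:d} and Lemma \ref{lm:row}, we may replace $v'^*Pd_\al v'$ by $-\phi(\lam_\al)\Im m$, and $v'^*Pd_\al v$ by $0$. Summing over $\al,\al'$, we find that
\[
\av{\xi_b\,w^*(\partial_b\phi)w}+\ii\,\Im m\;w^*\phi_0W_\chi\phi w\quad\text{is negligible.}
\]

\textit{Step 4: Removing the cutoff.} By Steps 2 and 3, \eqref{eq:ibp} becomes
\begin{equation}\label{eq:almost}
\E\Big[F\Big(-w^*\phi_0W_\chi\tilde Pw+\Tr\phi_0W_\chi\tilde P+\Im m\;w^*\phi_0W_\chi\phi w\Big)\Big]\to0.
\end{equation}
Put $Y=\|\phi_0(W_\chi-\varkappa)\tilde P\|_2+\|\phi_0(W_\chi-\varkappa)\phi\|_2$. Proposition \ref{prop:iso} and \eqref{eq:bessel} give
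\[
Y\le C\av{(1-\chi_b)|\phi_0v_b|^2}^{1/2}+o_L(1).
\]
By Proposition \ref{prop:iso}, the average on the right is at most $C\cN+o_L(1)$. By Lemmas \ref{lm:row} and \ref{lm:UI}, it tends to zero in probability if we finally let $K\to\infty$. Since also $Y\le C_{K,n}+C\sqrt\cN$, we get $\E[e^{-c\cN}(1+\cN)Y]\to0$ in this iterated limit.

As $F\le e^{-c\cN}$, we may therefore replace $W_\chi$ by $\varkappa$ in \eqref{eq:almost}. By \eqref{eq:P}, we may then replace $\tilde P$ by $-\Im m$. Dividing by $\varkappa\Im m$ proves the lemma. \qed

\section{Identifying the limiting process}\label{sec:limit}

In this section we derive the loop equations and prove Theorem \ref{thm:sine}. A Nevanlinna function is a holomorphic function on the upper half-plane with nonnegative imaginary part. We extend it by $f(\bar z)=\overline{f(z)}$ and write
\[
f[z,\zeta]=\partial_\zeta\frac{f(z)-f(\zeta)}{z-\zeta}.
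\]
We use the case $\beta=2$ of the following characterization.

\begin{thm}[Bourgade--Huang {\cite[Theorem 1.5]{BH}}]\label{thm:BH}
Let $\tilde s$ be a random Nevanlinna function whose representing measure is a locally finite sum of unit point masses. Assume that its values have finite moments of all orders. Assume also that, for all $k\ge1$ and all nonreal $z_1,\dots,z_k$,
\[
\E\Big[(\tilde s(z_1)^2+1)\prod_{j=2}^k\tilde s(z_j)+\sum_{j=2}^k\tilde s[z_1,z_j]\prod_{\substack{l=2\\l\ne j}}^k\tilde s(z_l)\Big]=0.
\]
Then the poles of $\tilde s$ form the sine process with intensity $1/\pi$.
\end{thm}

\subsection{The microscopic limit}
Now $G$ is the resolvent of the full matrix $A$. Put $s=\Tr G$ and $p_b=v_b^*Gv_b$. By Lemma \ref{lm:row}, along a subsequence $(s,p_1,p_2,\dots)$ converges in law, locally uniformly, to a sequence of Nevanlinna functions. We denote the limits by the same letters.

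The representing measures converge vaguely, jointly with the functions, to $\nu,\mu_1,\mu_2,\dots$. Here $\nu$ is the limiting point process. As $S\to\infty$, we have $s(\ii S)\to m$ and $p_b(\ii S)\to m/(1+m)$ in probability. So the Nevanlinna representations have no linear terms:
\begin{equation}\label{eq:herg}
s(z)-s(\zeta)=\int\Big(\frac1{\lam-z}-\frac1{\lam-\zeta}\Big)\,d\nu(\lam),
\end{equation}
and likewise for $p_b$ and $\mu_b$. In particular, each function is determined by its measure and its limit at $\ii\infty$.

For $\phi\in C_c(\R)$, Proposition \ref{prop:iso} shows that $\av{\mu_b(\phi)}\to\varkappa\nu(\phi)$ in probability as $L\to\infty$. The $\mu_b(\phi)$ are exchangeable given $s$, and integrable by Lemma \ref{lm:UI}. Therefore
\begin{equation}\label{eq:cond}
\E[\mu_1\mid s]=\varkappa\nu.
\end{equation}

Let $\Phi$ be a smooth function of $s(z_1),\dots,s(z_k)$, and put $z=z_1$. Using Wirtinger derivatives, define
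\[
\mathcal L_f\Phi=\sum_{j=1}^k\Big(f[z,z_j]\frac{\partial\Phi}{\partial s(z_j)}+f[z,\bar z_j]\frac{\partial\Phi}{\partial\overline{s(z_j)}}\Big).
\]

\begin{prop}[Loop equations]\label{prop:loop}
The values of $s$ have finite moments of all orders, and for every polynomial $\Phi$,
\begin{equation}\label{eq:loop}
\E\big[(s(z)-m)(s(z)-\bar m)\,\Phi+\mathcal L_s\Phi\big]=0.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: Replacing one row.} At finite $N$, let $G^-$ be the resolvent of $A-v_1v_1^*$. Put $s^-=\Tr G^-$ and $q=v_1^*G^-v_1$. Then
\[
s=s^--\frac{q'}{1+q},\qquad p_1=\frac q{1+q}.
\]
Replace $v_1$ by an independent standard complex Gaussian vector $g$. In both models, the limits of $s^-$ and $q$ tend to $m$ at $\ii\infty$, so they are determined by their measures. Also $\Im q>0$ in the limit. By Proposition \ref{prop:gauss}, the limit law of $(s,p_1)$ is the same in both models.

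\textit{Step 2: Gaussian integration by parts.} In the Gaussian model, $\partial G/\partial g_j=-Ge_jg^*G$. Applying $\E[\bar g_jY]=\E[\partial Y/\partial g_j]$ to $Y=(G(z)g)_j\Phi$ and summing over $j$, we obtain
\begin{equation}\label{eq:gibp}
\E\big[\big((1+s(z))p_1(z)-s(z)\big)\Phi+\mathcal L_{p_1}\Phi\big]=0.
\end{equation}
Take $\Phi$ compactly supported and vanishing outside $\Omega_S=\{|s(\ii S)-m|<\Im m/2\}$, where $S$ is large and $\ii S$ is one of the $z_j$.

On $\Omega_S$, the rank bound gives $\Im s^-(\ii S)\ge c$. Given $G^-$, the variable $\Im q(\ii S)$ is a combination of independent standard exponential variables. Its weights are at most $1/S$ and sum to $\Im s^-(\ii S)$. When this sum is at least $c$, the Laplace transform of $\Im q(\ii S)$ is at most $(1+t/S)^{-cS}$, so its second negative moment is bounded. Since $|1-p_1(\ii S)|\le1/\Im q(\ii S)$, we get
\begin{equation}\label{eq:L2}
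\E[1_{\Omega_S}|p_1(\ii S)|^2]\le C
\end{equation}
uniformly in $N$ and in large $S$. By \eqref{eq:ward}, the integrand in \eqref{eq:gibp} is uniformly integrable. Thus \eqref{eq:gibp} and \eqref{eq:L2} hold in the limit.

\textit{Step 3: Averaging out the row.} By \eqref{eq:herg} and \eqref{eq:cond}, on $\Omega_S$,
\[
\E[p_1(z)\mid s]=\E[p_1(\ii S)\mid s]+\varkappa(s(z)-s(\ii S)).
\]
Letting $S\to\infty$ and using \eqref{eq:L2}, we find for $\Im z>0$ that
\[
\E[p_1(z)\mid s]=\frac m{1+m}+\varkappa(s(z)-m).
\]
The same formula holds for $\Im z<0$, because $\frac m{1+m}-\varkappa m$ is real. Similarly, $\E[p_1[z,\zeta]\mid s]=\varkappa s[z,\zeta]$. Now
\[
(1+s)\Big(\frac m{1+m}+\varkappa(s-m)\Big)-s=\varkappa(s-m)(s-\bar m).
\]
So \eqref{eq:gibp} gives \eqref{eq:loop} for the functions $\Phi$ of Step 2.

Apply this to any compactly supported $\Phi$, multiplied by a smooth cutoff in $s(\ii S)$ that equals one near $m$. The derivative of the cutoff contributes $O(1/S)$, since $|s[z,\pm\ii S]|\le C_z\Im s(\ii S)/S$. Letting $S\to\infty$ gives \eqref{eq:loop} for all compactly supported $\Phi$.

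\textit{Step 4: Moments.} By \eqref{eq:herg}, all values $s(z_j)$, $s[z,z_j]$ and $s[z,\bar z_j]$ are $O(|s(z)|)$. Write $s=s(z)$ and $f=(s-m)(s-\bar m)$. For $0<\eps\le1$ and $l\ge1$, put
\[
h=(1+|s|^2)^l(1+\eps|s|^2)^{-l-2}.
\]
By dominated convergence, \eqref{eq:loop} extends to $\Phi=\bar fh$. It yields
\[
\E|f|^2h\le C_l\,\E(1+|s|)^2h.
\]
Since $|f|^2\ge c|s|^4-C$, the mean of $h$ is bounded uniformly in $\eps$. Thus all moments are finite. By dominated convergence again, \eqref{eq:loop} holds for polynomials.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:sine} and Corollary \ref{cor:gaps}}

\begin{proof}[Proof of Theorem \ref{thm:sine}]
By Proposition \ref{prop:loop}, the function
\[
\tilde s(z)=\frac{s(z/\Im m)-\Re m}{\Im m}
\]
satisfies the assumptions of Theorem \ref{thm:BH}. We have $\Im m=\pi\varrho(E)$, and the coupling of Lemma \ref{lm:couple} moves eigenvalues by at most $N^{-10}$. Hence $\Xi_U$ converges in law to $\mathrm{Sine}$ when both $\theta$ and $U$ are random.

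It remains to remove the average over $\theta$. Let $\mathsf P_N$ be the law of $\Xi_U$ given $\theta$. These random probability measures are tight, because their means converge. Every limit point is almost surely translation invariant, since $\ell_N\to\infty$, and its mean is the law of $\mathrm{Sine}$. The sine process is ergodic \cite{So}, hence extremal among translation invariant laws. So every limit point equals the law of $\mathrm{Sine}$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
Let $g,h\ge0$ be continuous and compactly supported, with $\int h=1$. For a configuration with ordered points $x_\al$, put $\Phi=\sum_\al h(x_\al)g(x_{\al+1}-x_\al)$. Then $\E\,\Phi(\mathrm{Sine})=\int g\,d\mathsf p$, where $\mathsf p$ is the Gaudin law.

Apply Theorem \ref{thm:sine} to $\min(\Phi,K)$ with $\ell_N=\sqrt N$. Integrate against $\varrho(E)\,dE$ over a compact subinterval of the interior of $I$. Then let the subinterval exhaust $I$ and let $K\to\infty$. We obtain, up to an error that tends to zero in measure,
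\[
\frac1N\sum_{\lam_\al/N\in I}g\big(\varrho(\lam_\al/N)(\lam_{\al+1}-\lam_\al)\big)\ \ge\ \int_I\varrho\cdot\int g\,d\mathsf p.
\]
By Theorem \ref{thm:local} with $\eta=\eps N$ and $\eps\to0$, the number of terms divided by $N$ tends to $\int_I\varrho$ in measure. Thus every limit of the empirical gap distribution dominates the probability measure $\mathsf p$, and so equals it.
\end{proof}

\section{Outlook: Deterministic matrices}

Our results hold for most $\theta$, in the sense of convergence in measure. They give almost sure convergence only along a subsequence of $N$, and they do not single out an explicit $\theta$. They also do not cover the ensemble of \cite{ALY} with prescribed frequencies such as $\om_i=i\sqrt2$, or the deterministic matrix $e[j^2\sqrt i]$ studied there.

Some growth of the multipliers appears to be necessary. The choice $a_i=i$ contains model B of \cite{ALY}, whose spectrum is numerically far from the semicircle. We do not know whether multipliers of polynomial size, such as $a_i=\lfloor(2M/i)^D\rfloor$ with $D$ fixed, suffice. That would reduce the number of relevant digits of $\theta$ to $O(\log N)$.

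\end{document}
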